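# A short proof of the sample complexity of Rényi entropy estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang recently determined the sample complexity of estimating Rényi entropy of every fixed noninteger order. We give a short, self-contained proof of this theorem. The estimator is one explicit series applied to every count, and its variance is a one-dimensional complex Gaussian integral. The priors for the lower bound are the positive and negative terms of one explicit product.

## 1. Introduction

Fix a noninteger $\alpha>0$. For a nonnegative vector $v$, write $F(v)=\sum_i v_i^\alpha$ and $|v|=\sum_i v_i$. The Rényi entropy of a distribution $p$ is
$$H(p)=\frac{\log F(p)}{1-\alpha}.$$
Let $S(d,\varepsilon)$ be the least number of independent samples from which some estimator, possibly randomized, finds $H(p)$ within $\varepsilon$ with probability at least $2/3$, for every $p$ on $d$ symbols. Put
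$$D=d^{\max\{1,1/\alpha\}},\qquad \gamma=|1-1/\alpha|.$$
Constants implicit in $\lesssim,\gtrsim,\asymp$ depend only on $\alpha$.

**Theorem.** *There is $d_0=d_0(\alpha)$ such that, for all $d\ge d_0$ and $0<\varepsilon\le1$,*
$$S(d,\varepsilon)\asymp \frac{D}{\varepsilon^{1/\alpha}\log d}+\frac{d^{\gamma}}{\varepsilon^2}.\tag{1}$$
*For $2\le d<d_0$, the upper bound still holds, and the lower bound holds when $\varepsilon\le\varepsilon_0(\alpha)$.*

### Previous results

The rate (1) is due to Wang [W1, Theorem 1.1], whose lower bound is stated for sufficiently large $d$ and sufficiently small $\varepsilon$.

Earlier, Acharya, Orlitsky, Suresh and Tyagi [AOST] proved the upper bound $O(D/(\varepsilon^{1/\alpha}\log d))$ for $d$ large in terms of $\varepsilon$, and a lower bound $D^{1-o(1)}$. The lower bound $d^\gamma/\varepsilon^2$ is in [AOST]; see also [W2, Lemma A.1]. Adibi and Krysta [AK] give matching bounds that are uniform in $\alpha>1$, but for fixed $\varepsilon$. The only previous proof of (1) that I know is the one in [W1].

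### What is new

The contribution is a simpler proof of both halves of (1).

**Upper bound.** Wang splits the sample and uses one half to classify each probability as small or large. Small probabilities get a truncated estimator built from the best polynomial approximation of $x^\alpha$, and large ones get a Taylor-corrected estimator. The analysis has four cases. It imports the best-approximation rate, a coefficient bound, and five Poisson moment and tail inequalities.

We use none of this. One entire function approximates $x^\alpha$ on the whole half-line, and one inequality for it (Lemma 1) controls both bias and variance.

**Lower bound.** Wang builds priors by estimating Lagrange weights on two families of nodes, and bounds four of their moments from both sides. The proof then treats an exceptional event for the total mass, compares a dependent Poisson mixture with a product law, and imports the second term of (1).

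We need only matching moments and one ratio, and both can be read off a product formula (Lemma 4). Our counts are exactly independent, and one reduction gives both terms of (1).

We use only calculus, basic facts about Poisson and Gaussian variables, and the inequalities of Markov, Chebyshev, Hölder and Pinsker.

### Ideas taken from elsewhere

Estimating an approximant without bias, and proving lower bounds by moment matching, is the method of [JVHW, WY]. Approximating powers by entire functions of exponential type goes back to Bernstein; see [L]. Lemma 2 is the classical Poisson–Charlier variance identity, used for polynomials in [AK], written in Bargmann's integral form [B]. Lemma 5 is a version of [WY, Lemma 3].

From [W1] we take the two-block shape of the hard instance, the use of squares and geometric scales as nodes, and the goal of a large ratio of $\alpha$-th moments. Normalizing independent weights appears in [WY, AK], and [AK] also builds priors from a different product of signed factors. The factors $B^s-B^k$ in Lemma 4 are those of Richardson extrapolation. All the lemmas are proved below.

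## 2. The upper bound

Complex powers are principal values. Let $P(u)=\sum_{0\le j<\alpha}(-1)^ju^{2j}/(2j)!$ and define
$$\kappa=\int_0^\infty\frac{\cos u-P(u)}{u^{2\alpha+1}}\,du,\qquad 
f(w)=\frac1\kappa\sum_{j\ge0}\frac{(-w)^j}{(2j)!\,(2j-2\alpha)}.$$
The integral converges because $\lfloor\alpha\rfloor<\alpha<\lceil\alpha\rceil$. It is nonzero because, up to sign, $\cos u-P(u)$ is the $2\lfloor\alpha\rfloor$-fold integral from $0$ of $1-\cos u\ge0$.

**Lemma 1.** *If $\operatorname{Re}z\ge0$, then $|f(z^2)-z^{2\alpha}|\lesssim e^{|\operatorname{Im}z|}$.*

*Proof.* By continuity we may assume $z\ne0$. Let $G(z)=\kappa z^{-2\alpha}f(z^2)$. Termwise differentiation gives
$$G'(z)=z^{-2\alpha-1}\cos z.$$
As $x\to+\infty$, the terms of $G(x)$ with $j<\alpha$ tend to $0$. The other terms sum to $\int_0^x(\cos u-P(u))u^{-2\alpha-1}du$. So $G(x)\to\kappa$. Since $G'\to0$ at the right end of every horizontal strip, also $G(x+iy)\to\kappa$ for each fixed $y$.

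Now integrate $G'$ along the ray $z+s$, $s\ge0$. On this ray $|z+s|\ge\max\{|z|,s\}$ and $|\cos(z+s)|\le e^{|\operatorname{Im}z|}$. Hence
$$|G(z)-\kappa|\le e^{|\operatorname{Im}z|}\int_0^\infty\frac{ds}{\max\{|z|,s\}^{2\alpha+1}}
=\Big(1+\frac1{2\alpha}\Big)\frac{e^{|\operatorname{Im}z|}}{|z|^{2\alpha}}.$$
Multiply by $|z|^{2\alpha}/|\kappa|$. ∎

Write $(x)_j=x(x-1)\cdots(x-j+1)$. For $\lambda\ge0$, let
$$X\sim\operatorname{Poi}(\lambda),\qquad W=\lambda+\sqrt\lambda\,Z,$$
where $Z$ is a standard complex Gaussian. That is, $Z$ has independent $N(0,\frac12)$ real and imaginary parts, so $|Z|^2$ is exponential with mean $1$.

**Lemma 2.** *Let $h(w)=\sum_j c_jw^j$ have real coefficients with $\sum_j|c_j|x^j\le Ce^{Cx}$ for some $C$ and all $x\ge0$. Put $g(x)=\sum_jc_j(x)_j$. Then, for every real $a$,*
$$\mathbb E\,g(X)=h(\lambda),\qquad \mathbb E\,(g(X)-a)^2=\mathbb E\,|h(W)-a|^2.$$

*Proof.* Absorbing $a$ into $c_0$, we may take $a=0$. The Poisson and Gaussian generating functions give
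$$\mathbb E\,(1+s)^X(1+t)^X=e^{\lambda(s+t+st)}=\mathbb E\,e^{sW+t\overline W}.$$
Comparing coefficients gives $\mathbb E(X)_j=\lambda^j$ and $\mathbb E(X)_j(X)_k=\mathbb E\,W^j\overline W^k$. Multiply by $c_j$ and $c_jc_k$ respectively, and sum. Fubini's theorem applies because $(X)_j\ge0$ and $\mathbb E\,e^{2C|W|}<\infty$. ∎

We apply this with $T=\frac12\log d$ and $h(w)=T^{-\alpha}f(Tw)$. Thus, for integers $x\ge0$,
$$g(x)=\frac1{\kappa T^\alpha}\sum_{j=0}^{x}\frac{(-T)^j\,(x)_j}{(2j)!\,(2j-2\alpha)}.$$

**Lemma 3.** *For all $\lambda\ge0$,*
$$|\mathbb E\,g(X)-\lambda^\alpha|\lesssim T^{-\alpha},\qquad 
\operatorname{Var}g(X)\lesssim d\,T^{-2\alpha}+(1+\lambda)^{2\alpha-1}.$$

*Proof.* Lemma 1 gives, for all complex $w$,
$$|h(w)-w^\alpha|\lesssim T^{-\alpha}e^{\sqrt T\,|\operatorname{Im}\sqrt w|}.\tag2$$
Taking $w=\lambda$ proves the bias bound.

For the variance we may assume $\lambda>0$. By Lemma 2,
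$$\operatorname{Var}g(X)\le\mathbb E|h(W)-\lambda^\alpha|^2\le2\,\mathbb E|h(W)-W^\alpha|^2+2\,\mathbb E|W^\alpha-\lambda^\alpha|^2.$$
Since $\operatorname{Re}\sqrt W\ge0$,
$$|\operatorname{Im}\sqrt W|\le|\sqrt W-\sqrt\lambda|=\frac{\sqrt\lambda\,|Z|}{|\sqrt W+\sqrt\lambda|}\le|Z|.$$
So (2) bounds the first term:
$$\mathbb E|h(W)-W^\alpha|^2\lesssim T^{-2\alpha}\,\mathbb E\,e^{2\sqrt T|Z|}\le T^{-2\alpha}\,\mathbb E\,e^{2T+|Z|^2/2}=2d\,T^{-2\alpha}.$$
For the second term, it suffices to show that
$$|W^\alpha-\lambda^\alpha|\lesssim(1+\lambda)^{\alpha-1/2}(1+|Z|)^{\alpha+1}.$$
If $\lambda\le1$, this follows from $|W|\le1+|Z|$. If $\lambda>1$, put $u=Z/\sqrt\lambda$ in the inequality $|(1+u)^\alpha-1|\lesssim|u|(1+|u|)^\alpha$. That inequality holds for $|u|\le\frac12$ because the derivative is bounded there, and for $|u|>\frac12$ by the triangle inequality. ∎

**Proof of the upper bound.** Draw $N\sim\operatorname{Poi}(n)$ samples from $p$. The counts $X_i\sim\operatorname{Poi}(np_i)$ are independent. Estimate $F=F(p)$ by
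$$\widehat F=n^{-\alpha}\sum_{i=1}^d g(X_i).$$
Adding the squared bias and the variance from Lemma 3, and using $d\lesssim d^2T^{-2\alpha}$, we get
$$\mathbb E(\widehat F-F)^2\lesssim\frac{d^2}{(nT)^{2\alpha}}+\frac1n\sum_ip_i^{2\alpha-1},$$
where the last term is present only if $\alpha>\frac12$.

We have $F\ge\min\{1,d^{1-\alpha}\}$, so $d/F\le D^\alpha$. For $\alpha>\frac12$ we also have
$$\sum_ip_i^{2\alpha-1}\le\max\{1,d^{1/\alpha-1}\}\,F^{2-1/\alpha}\le d^\gamma F^2.$$
The first step is Hölder's inequality if $\alpha<1$, and $\|p\|_{2\alpha-1}\le\|p\|_\alpha$ if $\alpha>1$. The second step is the lower bound on $F$. Therefore
$$\mathbb E\big(\widehat F/F-1\big)^2\lesssim\Big(\frac{D}{n\log d}\Big)^{2\alpha}+\frac{d^\gamma}{n}.$$

Let $n$ be a large constant times the right side of (1), rounded up. By Markov's inequality, with probability at least $5/6$,
$$|\widehat F/F-1|\le\tfrac12\min\{1,|1-\alpha|\}\,\varepsilon.$$
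On this event $\widehat F>0$ and $(\log\widehat F)/(1-\alpha)$ is within $\varepsilon$ of $H(p)$. Also $\Pr(N>6n)\le1/6$. Answering arbitrarily when $N>6n$ or $\widehat F\le0$ gives $S(d,\varepsilon)\le6n$. ∎

## 3. The lower bound

### 3.1 Moment matching

**Lemma 4.** *For every $R>1$ there is $A=A(\alpha,R)$ with the following property. For every integer $K\ge1$, there are random variables $U_0,U_1\in[1,AK^2]$ with*
$$\mathbb E\,U_0^k=\mathbb E\,U_1^k\quad(k=1,\dots,K),\qquad \mathbb E\,U_1^\alpha\ge R\;\mathbb E\,U_0^\alpha.$$

*Proof.* For an integer $r>\alpha+1$ and a real $B>1$, let
$$M(s)=\prod_{k=0}^r(B^s-B^k)\cdot\sum_{j=1}^K(-1)^j\binom{2K}{K+j}j^{2(s-r)}.$$
Expanding without collecting terms gives $M(s)=\sum_\ell w_\ell x_\ell^s$, with real weights $w_\ell$ and points $x_\ell\in[1,B^{r+1}K^2]$.

The product vanishes at $s=0,\dots,r$. At $s=r+i$ with $1\le i<K$, the sum equals
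$$\frac12\sum_{j=-K}^K(-1)^j\binom{2K}{K+j}j^{2i}=0,$$
because the $2K$-th finite difference of a polynomial of degree below $2K$ is zero. Thus $M(0)=\dots=M(K)=0$.

Since $M(0)=0$, the positive and the negative weights have the same total absolute value. Dividing by this total gives two probability laws on the points $x_\ell$, with the same first $K$ moments. Label them so that their $\alpha$-th moments satisfy $\mu_1\ge\mu_0$.

Put $\delta=\sum_{j\ge2}j^{2(\alpha-r)}$. The binomial coefficients decrease in $j$. So at $s=\alpha$, the terms with $j\ge2$ have total size at most $\delta$ times that of the term $j=1$. Hence
$$\frac{\mu_1-\mu_0}{\mu_1+\mu_0}=\frac{|M(\alpha)|}{\sum_\ell|w_\ell|x_\ell^\alpha}\ge\frac{1-\delta}{1+\delta}\prod_{k=0}^r\frac{|B^\alpha-B^k|}{B^\alpha+B^k}.$$
As $r\to\infty$, $\delta\to0$. For fixed $r$, the product tends to $1$ as $B\to\infty$, because $\alpha$ is not an integer. Choose $r$ and then $B$, independently of $K$, so that the right side is at least $1-1/R$. Then $\mu_0\le\mu_1/R$. Take $A=B^{r+1}$. ∎

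**Lemma 5.** *If random variables $\Lambda_0,\Lambda_1\in[0,K/(4e)]$ have the same first $K$ moments, then the mixtures $\operatorname{Poi}(\Lambda_0)$ and $\operatorname{Poi}(\Lambda_1)$ are within total variation distance $2^{-K}$.*

*Proof.* Expand
$$e^{-\lambda}\frac{\lambda^k}{k!}=\sum_{j\ge k}(-1)^{j-k}\binom jk\frac{\lambda^j}{j!}.$$
Summing over $k$ and using $j!\ge(j/e)^j$ bounds the distance by
$$\sum_{j>K}\frac{2^j}{j!}\,\big|\mathbb E\Lambda_0^j-\mathbb E\Lambda_1^j\big|\le\sum_{j>K}\Big(\frac K{2j}\Big)^j\le2^{-K}.\qquad∎$$

### 3.2 From estimation to testing

Let $n=S(d,\varepsilon)$ and $m=\lfloor d/2\rfloor$. Let $q,q'$ be a point mass and the uniform distribution on $m$ symbols, in the order for which $F(q)\le F(q')$. Put
$$Q=F(q)=\min\{1,m^{1-\alpha}\},\qquad \rho=m^{-\gamma},$$
so that $F(\rho q')=Q$.

Each $v\in[0,\infty)^m$ defines a distribution $p_v=(q,v)/(1+|v|)$ on $2m\le d$ symbols. Its entropy satisfies
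$$(1-\alpha)H(p_v)-\log Q=\Phi\big(F(v)/Q,\,|v|\big),\qquad \Phi(x,y)=\log(1+x)-\alpha\log(1+y).\tag3$$
By the *counts of $v$* we mean $m$ variables $\operatorname{Poi}(20nv_i)$ that are independent given $v$.

**Lemma 6.** *Let $V_0,V_1$ be random vectors in $[0,\infty)^m$ such that:*

*(a) for $b=0,1$, both $F(V_b)/Q$ and $|V_b|$ have standard deviation at most $\varepsilon/(20(1+\alpha))$;*

*(b) the numbers $\varphi_b=\Phi\big(\mathbb E F(V_b)/Q,\ \mathbb E|V_b|\big)$ satisfy $\varphi_1-\varphi_0\ge(2\alpha+4)\varepsilon$.*

*Then the counts of $V_0$ and the counts of $V_1$ are at total variation distance at least $1/10$.*

*Proof.* Given the counts of $v$, generate independent $\operatorname{Poi}(20nq_i)$ counts for the first $m$ symbols. List all occurrences in uniformly random order. This gives an i.i.d. sample from $p_v$ whose size is Poisson with mean at least $20n$. By Chebyshev's inequality, the size is below $n$ with probability at most $1/15$. Running the entropy estimator on the first $n$ items therefore finds (3) within $|1-\alpha|\varepsilon$ with probability at least $3/5$.

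On $[0,\infty)^2$ we have $|\Phi(x,y)-\Phi(x',y')|\le|x-x'|+\alpha|y-y'|$. By (a) and Markov's inequality, the value of (3) at $V_b$ is within $\varepsilon$ of $\varphi_b$ with probability at least $19/20$.

So under $V_b$, with probability at least $0.55$, the estimate is at distance less than $(\alpha+2)\varepsilon$ from $\varphi_b$. By (b), these two events are disjoint. The total variation distance is thus at least $0.55-0.45$. ∎

### 3.3 Proof of the lower bound

Set $R=e^{2\alpha+5}$. By concavity, for $0<\varepsilon\le1$,
$$\log(1+R\varepsilon)\ge\varepsilon\log(1+R)\ge(2\alpha+5)\varepsilon.\tag4$$
Below, "large $d$" means large in terms of $\alpha$ alone.

**The second term.** Take the deterministic vectors $V_0=\rho q'$ and $V_1=\theta\rho q'$, where $\theta=(1+2R\varepsilon)^{1/\alpha}$. Note that $\theta-1\lesssim\varepsilon$. Condition (a) is trivial. Condition (b) holds for large $d$ by (4), since $\rho\to0$ and
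$$\varphi_1-\varphi_0\ge\log(1+R\varepsilon)-\alpha\rho(\theta-1).$$
The Kullback–Leibler divergence between the two laws of counts is
$$20n\rho\,(\theta\log\theta-\theta+1)\le20n\rho\,(\theta-1)^2\lesssim n\rho\varepsilon^2.$$
By Lemma 6 and Pinsker's inequality, it is at least $1/50$. Hence
$$n\gtrsim\frac1{\rho\varepsilon^2}\asymp\frac{d^\gamma}{\varepsilon^2}.\tag5$$

**The first term.** Take $U_0,U_1$ from Lemma 4 with $K=\lceil2\log_2d\rceil$. Let $V_b$ have independent coordinates distributed as $tU_b$, where $t>0$ is defined by $mt^\alpha\,\mathbb EU_1^\alpha=R\varepsilon Q$. Since $U_1\ge1$,
$$\frac{t^\alpha}{Q}\le\frac{R\varepsilon}m,\qquad\text{and so}\qquad t\lesssim\frac{\varepsilon^{1/\alpha}}D\le\frac1m.\tag6$$
We have $\mathbb EF(V_1)/Q=R\varepsilon$, $\ \mathbb EF(V_0)/Q\le\varepsilon$, and $\mathbb E|V_0|=\mathbb E|V_1|$. Thus $\varphi_1-\varphi_0\ge\log(1+R\varepsilon)-\varepsilon$, and (4) gives (b).

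Suppose, for a contradiction, that
$$20nt\cdot AK^2\le\frac K{4e}.\tag7$$
Then $t\lesssim1/n\lesssim\rho\varepsilon^2$ by (5). Together with (6) and $U_b\le AK^2$, this gives
$$\operatorname{Var}\frac{F(V_b)}Q\le m\Big(\frac{R\varepsilon}m\Big)^2(AK^2)^{2\alpha}\lesssim\frac{K^{4\alpha}}m\,\varepsilon^2,\qquad
\operatorname{Var}|V_b|\le mt^2(AK^2)^2\lesssim\rho K^4\varepsilon^2.$$
Both $K^{4\alpha}/m$ and $\rho K^4$ tend to $0$, so (a) holds for large $d$. By Lemma 6, the two laws of counts are at distance at least $1/10$.

But both are product laws, and by (7), Lemma 5 applies in each coordinate. Their distance is therefore at most $m2^{-K}\le1/d$, a contradiction for large $d$. So (7) fails, and by (6),
$$n\gtrsim\frac1{tK}\gtrsim\frac D{\varepsilon^{1/\alpha}\log d}.$$
Together with (5), this proves the lower bound for $d\ge d_0(\alpha)$, which covers the range stated in [W1].

**Bounded alphabets.** For $2\le d<d_0$, it suffices to show $S(2,\varepsilon)\gtrsim\varepsilon^{-2}+\varepsilon^{-1/\alpha}$ for small $\varepsilon$. If two distributions have entropies more than $2\varepsilon$ apart, a successful estimator forces their $n$-sample laws to be at distance at least $1/3$.

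Let $\psi(x)=H(x,1-x)$. Since $\psi'(1/4)\neq0$, the points $x=1/4$ and $x=1/4+C\varepsilon$ have such a gap for a suitable $C=C(\alpha)$. Their $n$-sample divergence is $O(n\varepsilon^2)$, so $n\gtrsim\varepsilon^{-2}$. This is enough if $\alpha\ge\frac12$.

If $\alpha<\frac12$, then $\psi(x)\sim x^\alpha/(1-\alpha)$ as $x\to0$. So the points $0$ and $(3\varepsilon)^{1/\alpha}$ also have such a gap. Their $n$-sample laws are within distance $n(3\varepsilon)^{1/\alpha}$, so $n\gtrsim\varepsilon^{-1/\alpha}$. ∎
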